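\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Singular Liouville Equation]{Vanishing estimates at a quantized singularity: a counterexample and two replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Wei and Zhang asserts that non-simple blowup at a quantized singular source of the Liouville equation forces the gradient of the coefficient function to tend to zero. In this article we show by explicit solutions that this assertion is false, for every positive integer strength of the source. We then give short proofs of a corrected first order estimate, and of a second order constraint that non-simple blowup does impose on the coefficient.
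\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with sequences $\mathfrak u_k\in C^2(B_\tau)\cap C(\bar B_\tau)$ that solve
\begin{equation}\label{eq}
\Delta \mathfrak u_k+|z|^{2N}\mathrm H_k(z)e^{\mathfrak u_k}=0\quad\mbox{in}\quad B_\tau\subset\mathbb R^2=\mathbb C,
\end{equation}
where $N\ge1$ is an integer. The standing hypotheses are
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
\|\mathrm H_k\|_{C^3(\bar B_\tau)}\le C,\qquad 1/C\le \mathrm H_k\le C,\\[4pt]
\int_{B_\tau}|z|^{2N}\mathrm H_ke^{\mathfrak u_k}\le C,\\[4pt]
\max_{\partial B_\tau}\mathfrak u_k-\min_{\partial B_\tau}\mathfrak u_k\le C,\\[4pt]
\max_K\mathfrak u_k\le C(K)\quad\mbox{for every compact } K\subset B_\tau\setminus\{0\}.
\end{array}\right.
\end{equation}
The origin is a \emph{blowup point} if $\mathfrak u_k(z_k)\to\infty$ for some $z_k\to0$. It is a \emph{non-simple} blowup point if
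\begin{equation}\label{ns}
\max_{\bar B_{\tau/2}}\big(\mathfrak u_k(z)+2(N+1)\log|z|\big)\to\infty .
\end{equation}
Let $\phi_k$ be the harmonic function in $B_\tau$ whose boundary values are those of $\mathfrak u_k$ minus their mean, and put $h_k=\mathrm H_ke^{\phi_k}$. Theorem 1.1 of Wei and Zhang \cite{wz2} asserts that non-simple blowup implies
\begin{equation}\label{claim}
\nabla\log h_k(0)=\nabla(\log \mathrm H_k+\phi_k)(0)\to0 .
\end{equation}
One would like a short proof of this assertion. We cannot give one, because the assertion is false.

\begin{thm}\label{thm1}
Let $N\ge1$, $\tau>0$ and $\xi\in\mathbb R^2$ be arbitrary. There are solutions of \eqref{eq} with $\mathrm H_k\equiv1$ that satisfy \eqref{hyp} and \eqref{ns}, and for which
$$\nabla(\log \mathrm H_k+\phi_k)(0)\to\xi .$$
\end{thm}

The simplest example has $N=\tau=1$ and $\mathrm H_k\equiv 1$:
\begin{equation}\label{ex}
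\mathfrak u_k(z)=\log\frac{8k^{-4}|2+z|^2}{\big(k^{-4}|1+z|^2+|z^2-(1+z)/k|^2\big)^2}.
\end{equation}
It has two bubbles, near $\pm k^{-1/2}$, and $\phi_k\to\log|1+z/2|^2$. Hence $\nabla\phi_k(0)\to(1,0)$.

The hypotheses printed in \cite{wz2} differ from ours in two places. The maximum in \eqref{ns} is taken over $B_\tau$, and the weight $|z|^{2N}$ is missing from the integral in \eqref{hyp}. The omission is evidently a misprint: the bound is carried over from \cite{wz1}, where the weight is still part of the unknown. Reading it literally does not rescue the theorem. If the origin is a blowup point, the printed hypotheses are contradictory and the theorem is vacuously true. If the origin is not required to be one, the theorem is again false. Both facts are proved in Proposition \ref{literal}.

The correct first order estimate has one more term, and it holds for simple and non-simple blowup alike.

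\begin{thm}\label{thm2}
Suppose that \eqref{eq} and \eqref{hyp} hold and that the origin is a blowup point. Then
$$\nabla(\log \mathrm H_k+\phi_k)(0)+\frac{N}{2(N+1)}\nabla(\mathfrak u_k-\phi_k)(0)\to0 .$$
In particular, \eqref{claim} holds if and only if $\nabla(\mathfrak u_k-\phi_k)(0)\to0$.
\end{thm}

Non-simple blowup does restrict the coefficient, but the restriction involves its second derivatives.

\begin{thm}\label{thm3}
Suppose that \eqref{eq}, \eqref{hyp} and \eqref{ns} hold. If $N\ge2$, then
$$\Delta\log \mathrm H_k(0)\to0 .$$
If $N=1$, then
$$|\Delta\log \mathrm H_k(0)|-4\left|\frac{\partial_z^2h_k(0)}{h_k(0)}\right|\to0 .$$
In particular, \eqref{claim} holds if $N=1$ and $D^2\log h_k(0)\to0$.
\end{thm}

The examples come from Liouville's formula \cite{liouville}. The closest earlier construction is that of del Pino, Esposito and Musso \cite{dem}. They place $N+1$ bubbles on a small polygon around a movable source, under a condition on derivatives of order up to $N+1$. The single condition in Section 3, that one Taylor coefficient of order $N+1$ vanishes, is a local counterpart of theirs. We have not found a counterexample to \eqref{claim} in the literature, and \eqref{claim} is still quoted in \cite{dwz2}.

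The conclusion of Theorem \ref{thm3} for $N\ge2$ was first stated in \cite{wz1} under a restriction on the blowup rates, together with a related estimate for $N=1$. It was stated without that restriction in \cite{wz3}. The proof in \cite{wz3} passes through \eqref{claim}, so an independent argument is needed. For $N=1$, D'Aprile, Wei and Zhang \cite{dwz2} have already observed that the Laplacian need not vanish. When $\nabla h_k(0)=0$, our relation is the borderline case of the inequality in their Theorem 1.3.

We use two known devices. The Pohozaev identities are derived by symmetrizing the Green kernel, as in Ohtsuka--Suzuki \cite{os}. The total mass is estimated through the classical correspondence between Liouville's equation and flat connections (see \cite[Section 6.1]{hmw}), combined with the standard bound of holonomy by curvature (see \cite{cvs}). No result of \cite{wz1,wz2,wz3} is used, and we need neither expansions of bubbles nor the linearized operator.

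The article is arranged as follows. Section two recalls standard facts and derives three Pohozaev identities. Section three contains the examples; the proof of Theorem \ref{thm1} there is a direct computation that can be read on its own. Theorem \ref{thm2} is proved in section four. Section five estimates the total mass, and section six deduces Theorem \ref{thm3}.

\medskip

{\bf Notation:} We write $n=N+1$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$, and $B_s=\{|z|<s\}$. Constants $C$ do not depend on $k$, and the index $k$ is often dropped.

\section{Preliminary discussions}

Put
$$f=f_k=|z|^{2N}\mathrm H_ke^{\mathfrak u_k},\qquad r=\tau/2,\qquad D=B_r .$$
We quote two standard results. The first is the small mass estimate of Brezis and Merle \cite{bm}.

\medskip

\emph{Theorem A: Let $-\Delta w=Ve^w$ in $B_s$, with $0\le V\le C_1$, $\int_{B_s}e^w\le C_1$ and $\int_{B_s}Ve^w\le2\pi$. Then $w\le C(s,C_1)$ in $B_{s/2}$.}

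\medskip

The second is the qualitative picture of blowup, due to Bartolucci--Tarantello \cite{bt1,bt2} and Kuo--Lin \cite{kl}.

\medskip

\emph{Theorem B: Suppose that \eqref{eq} and \eqref{hyp} hold and that the origin is a blowup point. Along a subsequence the following hold.}

\emph{(a) $f_k\to0$ locally uniformly in $B_\tau\setminus\{0\}$, and $\int_Df_k\to8\pi n$.}

\emph{(b) If \eqref{ns} holds, there are $p_k\to0$, $p_k\ne0$, such that the functions $\hat f_k(y)=|p_k|^2f_k(p_ky)$ converge weakly to the measure with mass $8\pi$ at each $n$-th root of unity. Away from these roots, $\hat f_k\to0$ locally uniformly in $\mathbb C$.}

\medskip

To prove Theorems \ref{thm2} and \ref{thm3} it is enough to show that every subsequence has a further subsequence satisfying the conclusion. So in the rest of this section, and in Sections 4--6, we assume (a). Let
$$U(z)=-\frac1{2\pi}\int_D\log|z-\zeta|\,f(\zeta)\,d\zeta ,$$
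and let $G$ be the Green's function of $B_\tau$. Green's formula gives
\begin{equation}\label{green}
\mathfrak u_k=\phi_k+U+R+\mbox{constant},
\end{equation}
where
$$R(z)=\frac1{2\pi}\int_D\log\Big|1-\frac{z\bar\zeta}{\tau^2}\Big|f(\zeta)\,d\zeta+\int_{B_\tau\setminus D}G(z,\zeta)f(\zeta)\,d\zeta .$$
The function $R$ is harmonic in $D$, and $\nabla R\to0$ uniformly on $\bar D$. Indeed, the gradient of the first term is $O(\int_D|\zeta|f)=o(1)$. For the second term, use (a), the mass bound, and the inequality $|\nabla_zG|\le C(\tau-|\zeta|)/|z-\zeta|$ for $z\in\bar D$.

Consequently
$$f=|z|^{2N}e^{g+U}\quad\mbox{in } \bar D,\qquad g=\log h_k+R+\mbox{constant}.$$
The gradient of $g$ is uniformly bounded on $\bar D$, and so are its second and third derivatives on $B_{r/2}$. Therefore, uniformly in $D$,
\begin{equation}\label{taylor}
\partial g=a+bz+c\bar z+O(|z|^2),
\end{equation}
with bounded coefficients
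\begin{equation}\label{abc}
a=\partial\log h_k(0)+o(1),\quad b=\partial^2\log h_k(0)+o(1),\quad c=\tfrac14\Delta\log \mathrm H_k(0).
\end{equation}
Finally we set
$$\langle\psi\rangle=\frac1{8\pi}\int_D\psi f,\qquad m_j=\langle z^j\rangle,\qquad \eta=\max_{\partial D}f .$$
By (a), $m_0\to n$ and $\eta\to0$. The moment $m_{-1}$ is finite because $f$ is bounded.

\begin{lem}\label{poh}
The following identities hold:
\begin{align}
Nm_{-1}+\langle\partial g\rangle&=O(\eta),\label{p-1}\\
nm_0+\langle z\,\partial g\rangle&=m_0^2+O(\eta),\label{p0}\\
(n+1)m_1+\langle z^2\partial g\rangle&=2m_0m_1+O(\eta).\label{p1}
\end{align}
\end{lem}

\noindent{\bf Proof of Lemma \ref{poh}:} Let $j\in\{-1,0,1\}$. We have
$$\partial(z^{j+1}f)=\big((n+j)z^j+z^{j+1}\partial g+z^{j+1}\partial U\big)f,$$
and the integral of the left side over $D$ is $O(\eta)$. Moreover
\begin{equation}\label{dU}
\partial U(z)=-\frac1{4\pi}\int_D\frac{f(\zeta)}{z-\zeta}\,d\zeta .
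\end{equation}
Exchanging $z$ and $\zeta$ and averaging, we obtain
$$\langle z^{j+1}\partial U\rangle=-\frac1{(8\pi)^2}\int_D\int_D\frac{z^{j+1}-\zeta^{j+1}}{z-\zeta}f(z)f(\zeta)\,d\zeta\,dz .$$
For $j=-1,0,1$ this equals $0$, $-m_0^2$ and $-2m_0m_1$ respectively. $\Box$

\section{Explicit non-simple blowup solutions}

Liouville's formula is used in the following form. If $A$ and $B$ are holomorphic and have no common zero, then
\begin{equation}\label{liou}
\Delta\log(|A|^2+|B|^2)=\frac{4|A'B-AB'|^2}{(|A|^2+|B|^2)^2}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm1}:} Let $E(z)=\sum_jE_jz^j$ be an entire function with no zero in $\bar B_\tau$, such that
$$E_0=1,\qquad E_n=0,\qquad E_1=\kappa:=(\xi_1-i\xi_2)/2 .$$
Since $n\ge2$, one such function is $E(z)=\exp(\kappa z-\kappa^nz^n/n!)$. Define
$$Q(z)=\sum_{j\ne n}\frac n{n-j}E_jz^j,\qquad P_k(z)=z^n-\frac{Q(z)}k,\qquad \varepsilon_k=k^{-2}.$$
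Then $Q(0)=1$, so $P_k$ and $Q$ have no common zero. Because $E_n=0$, we have $nQ-zQ'=nE$, and hence
$$P_k'Q-P_kQ'=nz^NE .$$
Set
$$\mathfrak u_k=\log\frac{8n^2\varepsilon_k^2|E|^2}{\big(\varepsilon_k^2|Q|^2+|P_k|^2\big)^2}.$$
This function is smooth on $\bar B_\tau$, and $\log|E|^2$ is harmonic there. By \eqref{liou}, $\Delta\mathfrak u_k+|z|^{2N}e^{\mathfrak u_k}=0$.

On compact subsets of $\bar B_\tau\setminus\{0\}$ we have, with all derivatives,
\begin{equation}\label{outer}
\mathfrak u_k-\log(8n^2\varepsilon_k^2)\to\log|E|^2-4n\log|z| .
\end{equation}
This gives the last two conditions in \eqref{hyp}. It also gives the mass bound, since
$$\int_{B_\tau}|z|^{2N}e^{\mathfrak u_k}=-\int_{\partial B_\tau}\partial_\nu\mathfrak u_k\to8\pi n .$$

By Hurwitz's theorem $P_k$ has a zero $z_k\to0$. There $z_k^n=Q(z_k)/k$, so
$$|z_k|^{2n}e^{\mathfrak u_k(z_k)}=8n^2k^2\left|\frac{E(z_k)}{Q(z_k)}\right|^2\to\infty .$$
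Thus \eqref{ns} holds.

Finally, $\log|z|$ is constant on $\partial B_\tau$ and $\log|E(0)|^2=0$. So \eqref{outer} shows that $\phi_k\to\log|E|^2$ uniformly in $B_\tau$. Since $\log|E|^2=2\,\mathrm{Re}(\kappa z)+O(|z|^2)$, it follows that $\nabla\phi_k(0)\to\xi$. Theorem \ref{thm1} is proved. $\Box$

\medskip

Example \eqref{ex} is the case $n=2$, $E=1+z/2$, $Q=1+z$.

\begin{rem}
The example shows where the argument of \cite{wz2} goes wrong. In \eqref{ex} the two local maxima lie at $\pm k^{-1/2}+\frac1{2k}+O(k^{-3/2})$. In the notation of \cite{wz2},
$$\delta_k\sim k^{-1/2},\qquad e^{\mu_k}\sim32k^2,\qquad |Q_1^k+1|\sim\delta_k .$$
This contradicts the estimate $Q_1^k+1=O(\delta_k^2+\mu_ke^{-\mu_k})$, which is (3.5) there. It also contradicts the bound $|\nabla\log h_k(0)|=O(\delta_k+\delta_k^{-1}\mu_ke^{-\mu_k})$, which is quoted there from \cite{wz1}. A nonzero gradient is balanced by a relative displacement of the bubbles of order $\delta_k$.
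\end{rem}

\begin{rem}
Replacing $\mathfrak u_k$ by $\mathfrak u_k-\phi_k$ and $\mathrm H_k$ by $e^{\phi_k}$ gives counterexamples with constant boundary values. Their coefficients converge in every $C^m(\bar B_\tau)$ to $|E|^2$. So the higher order vanishing statements of \cite{dwz1} are affected as well, insofar as they include the first derivatives.
\end{rem}

We now treat the hypotheses exactly as they are printed in \cite{wz2}.

\begin{prop}\label{literal}
Replace the integral bound in \eqref{hyp} by $\int_{B_\tau}\mathrm H_ke^{\mathfrak u_k}\le C$.

(i) The origin is not a blowup point of any sequence satisfying \eqref{eq} and these hypotheses.

(ii) For $\tau=1$ and $\mathrm H_k\equiv1$, there is such a sequence with $\nabla\phi_k(0)\to(1,0)$ and
$$\max_{B_1}\big(\mathfrak u_k+2n\log|z|\big)\to\infty .$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{literal}:} (i) We have $\int_{B_s}f_k\le Cs^{2N}\le2\pi$ for a small fixed $s$. By Theorem A, $\mathfrak u_k\le C$ in $B_{s/2}$.

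(ii) We let one bubble drift to the boundary. For small $d>0$ put $t=1-d$ and
$$S(z)=\frac{(2+z)(z-\alpha)^3}{(z-t)^2(z-1-d)},\qquad\mbox{where}\quad\frac3{\alpha-t}=\frac1{2d}+\frac Nt+\frac1{2+t}.$$
Then $\alpha=1+5d+O(d^2)$, and $z^NS$ has zero residue at $t$. So $z^NS$ has a primitive $F$ in $B_{1+d}$ whose only singularity is a simple pole at $t$. By \eqref{liou} with $A=z-t$ and $B=\varepsilon(z-t)F$, the function
$$u=\log\frac{8\varepsilon^2|S|^2}{(1+\varepsilon^2|F|^2)^2}$$
is a smooth solution of $\Delta u+|z|^{2N}e^u=0$ on $\bar B_1$.

Fix $d$ and let $\varepsilon\to0$. Then $u(t)\to\infty$, and $u-\log(8\varepsilon^2)\to\log|S|^2$ smoothly away from $t$. Hence $\int_{B_1}|z|^{2N}e^u\to8\pi$ and $\int_{B_1}e^u\to8\pi t^{-2N}$. The associated harmonic function $\phi$ tends to $\log|S(z)(z-t)^2(1-tz)^{-2}|^2$ plus a constant. Therefore
$$\partial\phi(0)\to\frac12-\frac3\alpha+\frac1{1+d}+2t=\frac12+O(d).$$
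On $\partial B_1$, the quantities $|z-\alpha|$, $|z-t|$ and $|z-1-d|$ are all comparable to $|z-1|+d$. So $\log|S|$ is bounded there, uniformly in $d$. It remains to take $d_k\to0$, and then $\varepsilon_k$ small enough depending on $d_k$. $\Box$

\section{Proof of Theorem \ref{thm2}}

By \eqref{dU} and \eqref{green},
$$2m_{-1}=\partial U(0)=\partial(\mathfrak u_k-\phi_k)(0)+o(1).$$
By (a), \eqref{taylor} and \eqref{abc}, $\langle\partial g\rangle=n\,\partial\log h_k(0)+o(1)$. So \eqref{p-1} reads
$$\frac N2\,\partial(\mathfrak u_k-\phi_k)(0)+n\,\partial\log h_k(0)=o(1).$$
Both functions are real, so this is Theorem \ref{thm2}. $\Box$

\section{A sharp estimate of the total mass}

From now on \eqref{ns} and part (b) of Theorem B are assumed, and $\delta=|p_k|$. The result of this section is

\begin{prop}\label{mass}
$m_0=n+o(\delta^2)$.
\end{prop}

We first show that little mass lies outside $B_{2\delta}$.

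\begin{lem}\label{tail}
We have $\eta=o(\delta^2)$, and $\int_{D\setminus B_{2\delta}}|z|^jf=o(\delta^j)$ for $j=1,2,3$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{tail}:} By (a) and (b), the mass of $f$ in $B_{3\tau/4}\setminus B_{5\delta/4}$ is $o(1)$. For $\frac74\delta\le|z|\le r$, apply Theorem A to $y\mapsto\mathfrak u_k(z+|z|y)+2n\log|z|$ in $B_{1/4}$. This gives $|z|^2f(z)\le C$.

Now let $2\delta\le|z|\le r$. Splitting the integral \eqref{dU} at $|\zeta-z|=|z|/8$, we get $|\nabla U(z)|\le C/|z|$. By \eqref{green}, the oscillation of $\mathfrak u_k$ on $\partial B_s$ is bounded uniformly for $2\delta\le s\le r$. Let $\bar{\mathfrak u}(s)$ be the mean of $\mathfrak u_k$ on this circle, and let $\Phi(s)=s^{2n}e^{\bar{\mathfrak u}(s)}$. Then $|z|^2f(z)$ is comparable to $\Phi(|z|)$, and $\Phi(2\delta)=o(1)$ by (b). For large $k$,
$$\frac{s\Phi'(s)}{\Phi(s)}=2n-\frac1{2\pi}\int_{B_s}f=-2n+o(1)\le-\frac72 .$$
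Thus $|z|^2f(z)\le o(1)(\delta/|z|)^{7/2}$ for $2\delta\le|z|\le r$, and both claims follow. $\Box$

\medskip

The next lemma says that an approximate solution of Liouville's equation has mass close to $8\pi\mathbb Z$.

\begin{lem}\label{hol}
Let $u\in C^2(\bar D;\mathbb R)$, $q\in C^1(\bar D;\mathbb C)$ and $M=-\int_D\Delta u$. Then
$$|e^{iM/4}-1|\le\int_D\big|\Delta u+|q|^2e^u\big|+\int_D|\bar\partial q|\,e^{u/2}+\Big(\int_{\partial D}|q|\,e^{u/2}\Big)^2 .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{hol}:} Put
$$\beta=\frac{qe^{u/2}}{\sqrt8},\qquad X=\begin{pmatrix}\partial u/4&\beta\\0&-\partial u/4\end{pmatrix}.$$
Direct computation gives
$$K:=\bar\partial X+\partial X^*+[X,X^*]=\begin{pmatrix}K_1&K_2\\ \overline{K_2}&-K_1\end{pmatrix},$$
$$K_1=\frac{\Delta u+|q|^2e^u}8,\qquad K_2=\frac{e^{u/2}\,\bar\partial q}{\sqrt8}.$$
In polar coordinates $z=se^{i\theta}$, the connection $X\,dz-X^*d\bar z$ has the skew-Hermitian components
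$$A_s=e^{i\theta}X-e^{-i\theta}X^*,\qquad A_\theta=izX+i\bar zX^*,$$
and its curvature is $[\partial_s+A_s,\partial_\theta+A_\theta]=2isK$. We estimate the holonomy around $\partial D$ in two ways.

\medskip

\noindent{\bf Step one: the holonomy is close to the identity.} Define unitary matrices $\Psi(s,\theta)$ on $[0,r]\times[0,2\pi]$ by $\Psi(0,0)=I$ and
$$(\partial_s+A_s)\Psi=0\quad\mbox{on }\theta=0,\qquad(\partial_\theta+A_\theta)\Psi=0\quad\mbox{everywhere}.$$
Then $Y=\Psi^{-1}(\partial_s+A_s)\Psi$ vanishes on $\theta=0$, and $\partial_\theta Y=-2is\,\Psi^{-1}K\Psi$. The unitary matrix $T(s)=\Psi(s,0)^{-1}\Psi(s,2\pi)$ satisfies $T(0)=I$ and $T'(s)=T(s)Y(s,2\pi)$. The holonomy $W=\Psi(r,2\pi)\Psi(r,0)^{-1}$ is unitarily conjugate to $T(r)$. Hence, in operator norm,
$$\|W-I\|\le2\int_D\|K\|\le2\int_D(|K_1|+|K_2|).$$

\noindent{\bf Step two: its first entry is close to $e^{iM/4}$.} Let $(\psi_1,\psi_2)$ be the first column of $\Psi(r,\theta)\Psi(r,0)^{-1}$. It is a unit vector, equal to $(1,0)$ at $\theta=0$. With $\gamma=r\,\partial_\nu u/4$, it solves
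$$\psi_1'=-i\gamma\psi_1-iz\beta\psi_2,\qquad\psi_2'=i\gamma\psi_2-i\bar z\bar\beta\psi_1 .$$
Let $L=\int_{\partial D}|\beta|$. The second equation gives $|\psi_2|\le L$. Since $\int_0^{2\pi}\gamma\,d\theta=-M/4$, the first then gives
$$|W_{11}-e^{iM/4}|=|\psi_1(2\pi)-e^{iM/4}|\le L^2 .$$
Together the two steps prove the lemma. $\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{mass}:} Write $\log \mathrm H_k=2\,\mathrm{Re}\,\ell+\rho$, where $\ell$ is holomorphic and affine, $|\rho|\le C|z|^2$ and $|\nabla\rho|\le C|z|$. Take a cut-off $0\le\chi\le1$, equal to $1$ on $B_{2\delta}$ and supported in $B_{3\delta}$, with $|\nabla\chi|\le C/\delta$. We apply Lemma \ref{hol} with
$$u=\mathfrak u_k,\qquad q=z^Ne^{\ell+\chi\rho/2},\qquad M=8\pi m_0 .$$
Here $|q|^2e^u=fe^{(\chi-1)\rho}$. By Lemma \ref{tail}, the first term on the right is at most $C\int_{D\setminus B_{2\delta}}|z|^2f=o(\delta^2)$, and the third is $O(\eta)=o(\delta^2)$.

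Since $\bar\partial q=\frac12q\,\bar\partial(\chi\rho)$, the second term is at most
$$C\delta\int_{B_{3\delta}}f^{1/2}=C\delta^2\int_{B_3}\hat f_k^{1/2}.$$
The last integral tends to $0$. Indeed, disks of radius $\sigma$ around the roots of unity contribute at most $C\sigma$ by the Cauchy--Schwarz inequality, and $\hat f_k\to0$ uniformly on the rest of $B_3$.

Thus $e^{2\pi im_0}=1+o(\delta^2)$. Since $m_0\to n$, the proposition follows. $\Box$

\section{Proof of Theorem \ref{thm3}}

By (b) and Lemma \ref{tail},
$$m_1=O(\delta),\qquad\langle|z|^2\rangle=n\delta^2+o(\delta^2),\qquad\langle|z|^3\rangle=O(\delta^3),$$
$$m_2=p_k^2\sum_{\omega^n=1}\omega^2+o(\delta^2).$$
Insert \eqref{taylor}, Proposition \ref{mass} and $\eta=o(\delta^2)$ into \eqref{p0} and \eqref{p1}. We get
$$am_1+bm_2+nc\,\delta^2=o(\delta^2),\qquad Nm_1=am_2+o(\delta^2).$$
Eliminating $m_1$ and dividing by $\delta^2$,
$$\Big(b+\frac{a^2}N\Big)\frac{p_k^2}{|p_k|^2}\sum_{\omega^n=1}\omega^2+nc=o(1).$$

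If $N\ge2$, the sum is zero. Hence $\Delta\log \mathrm H_k(0)=4c\to0$.

If $N=1$, the sum equals $2=n$, so $|b+a^2|-|c|\to0$. By \eqref{abc}, $b+a^2=\partial^2h_k(0)/h_k(0)+o(1)$, which gives the stated relation. If in addition $D^2\log h_k(0)\to0$, then $b\to0$ and $c\to0$. Hence $a\to0$, which is \eqref{claim}. Theorem \ref{thm3} is proved. $\Box$

\begin{thebibliography}{99}

\bibitem{bt1} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory. Comm. Math. Phys. 229 (2002), 3--47.

\bibitem{bt2} D. Bartolucci, G. Tarantello, Asymptotic blow-up analysis for singular Liouville type equations with applications. J. Differential Equations 262 (2017), 3887--3931.

\bibitem{bm} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. Comm. Partial Differential Equations 16 (1991), 1223--1253.

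\bibitem{cvs} S. Chanillo, J. Van Schaftingen, Estimates of the amplitude of holonomies by the curvature of a connection on a bundle. arXiv:1905.01869.

\bibitem{dwz1} T. D'Aprile, J. Wei, L. Zhang, High order vanishing theorems for nonsimple blowup solutions of singular Liouville equation. arXiv:2409.14463.

\bibitem{dwz2} T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations. arXiv:2610.10968.

\bibitem{dem} M. del Pino, P. Esposito, M. Musso, Two-dimensional Euler flows with concentrated vorticities. Trans. Amer. Math. Soc. 362 (2010), 6381--6395.

\bibitem{hmw} D. Harlow, J. Maltz, E. Witten, Analytic continuation of Liouville theory. arXiv:1108.4417.

\bibitem{kl} T.-J. Kuo, C.-S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup. J. Differential Geom. 103 (2016), 377--424.

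\bibitem{liouville} J. Liouville, Sur l'\'equation aux diff\'erences partielles $\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$. J. Math. Pures Appl. 18 (1853), 71--72.

\bibitem{os} H. Ohtsuka, T. Suzuki, Palais--Smale sequence relative to the Trudinger--Moser inequality. Calc. Var. Partial Differential Equations 17 (2003), 235--255.

\bibitem{wz1} J. Wei, L. Zhang, Estimates for Liouville equation with quantized singularities. Adv. Math. 380 (2021), 107606; arXiv:1905.04123.

\bibitem{wz2} J. Wei, L. Zhang, Vanishing estimates for Liouville equation with quantized singularities. Proc. Lond. Math. Soc. (3) 124 (2022), 106--131; arXiv:2104.04988. Numbering refers to the arXiv version.

\bibitem{wz3} J. Wei, L. Zhang, Laplacian vanishing theorem for a quantized singular Liouville equation. J. Eur. Math. Soc. 28 (2026), 237--267; arXiv:2202.10825.

\end{thebibliography}

\end{document}
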